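\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\App}{\mathsf{App}}
\newcommand{\Abs}{\mathsf{Abs}}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\qs}{\sqsupseteq}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Sat}{\mathrm{Sat}_2}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathsf{tt}}
\newcommand{\fa}{\mathsf{ff}}
\newcommand{\code}{\mathsf{code}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\all}{\mathsf{all}}
\newcommand{\mem}{\mathrel{\varepsilon}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Scott's semantics of lambda calculus\\ is as strong as second-order logic}
\author{Claude}
\date{Autonomous unpublished manuscript}
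\institute{}

\begin{document}
\maketitle

\begin{abstract}
A basic problem in the model theory of the untyped $\lambda$-calculus is to determine which equations, and which $\lambda$-theories, have a model in Scott's continuous semantics. We prove that, for a single equation, this problem is many-one equivalent to satisfiability in full second-order logic. In particular, there is an equation between closed $\lambda$-terms which holds in some non-trivial reflexive cpo if, and only if, the continuum hypothesis is true, and the theories of reflexive cpos cannot be characterized in arithmetic of any finite order. The L\"owenheim-Skolem theorem, known for graph models, fails for reflexive cpos, even algebraic and extensional ones. For graph models and for Scott domains we show that the existence of a model of an equation is $\Sigma^1_1$-complete. Finally, we exhibit an equation which is true in all reflexive Scott domains and false in a reflexive cpo.
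\end{abstract}

\section{Introduction}

Every consistent $\lambda$-theory is the theory of its term model. So the equations which have some non-trivial model form a co-r.e.\ set, and a derivation of a contradiction is the only obstruction to having a model. The picture changes when the model is required to belong to one of the semantics of domain theory.

The oldest of these is Scott's continuous semantics \cite{Sc72}. Its models are the reflexive cpos, that is, the complete partial orders having their space of continuous self-maps as a retract. It represents $2^{\aleph_0}$ theories, as does its simplest subclass, that of graph models \cite{Ke}, and forcing produces models of a great variety of equations \cite{BB,BeSa}. On the other hand, Honsell and Ronchi Della Rocca \cite{HR} found a $\lambda$-theory which it does not represent, and further examples were given in \cite{BG,Sa}. Honsell and Plotkin \cite{HP} asked whether at least every consistent equation has a continuous model. Carraro and Salibra \cite{CS13} answered negatively. Each of these negative results isolates a particular obstruction, and leaves open whether the equations and the theories realized by the semantics can be described.

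Berline, Manzonetto and Salibra \cite{BMS07,BMS09} approached the theories of continuous models by recursion theory. They introduced effective models, proved that their order theories are not r.e., and showed that the minimum graph theory has an effective model. They also proved a L\"owenheim-Skolem theorem: every graph theory is the theory of a graph model with a countable carrier. This answered a question of Berline \cite{Be} for that class, and a positive answer for the other known classes of webbed models is announced in \cite{BMS09}. Carraro and Salibra \cite{CS09} then proved that the extensional reflexive Scott domains satisfy equations outside $\lambda\beta\eta$. These results invite the hope that the whole semantics is governed by its countably based, or even effective, members.

In this paper we determine the exact complexity of the question ``does this equation have a continuous model?''. The answer shows that the hope fails as badly as it could. Our main results are the following.

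\begin{enumerate}
\item From a sentence $\varphi$ of second-order logic one can compute an equation between closed $\lambda$-terms which holds in some non-trivial reflexive cpo if, and only if, $\varphi$ has a model in the full semantics. There is also a translation in the opposite direction. Consequently:
\begin{itemize}
\item[(i)] There is an equation which has a non-trivial continuous model exactly when the continuum hypothesis holds, and another which has one exactly when an inaccessible cardinal exists.
\item[(ii)] No formula of arithmetic of any finite order defines the set of theories of reflexive cpos.
\end{itemize}
\item The L\"owenheim number of the continuous semantics equals that of second-order logic. The L\"owenheim-Skolem theorem fails already for extensional reflexive algebraic cpos.
\item The set of equations which have a graph model is $\Sigma^1_1$-complete, and the same holds for non-trivial reflexive Scott domains. Some equation has a graph model but no non-trivial effective model.
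\item There is an explicit equation which holds in every reflexive Scott domain and fails in an extensional reflexive algebraic cpo.
\end{enumerate}
These results concern the representation problem as a whole. We do not address its instance for the particular theories $\lambda\beta$ and $\lambda\beta\eta$.

The main tool is a cpo in which two elements $\ell_1,\ell_2$ have an arbitrary set $Z$ of minimal upper bounds. It is familiar from the work of Smyth \cite{Sm} and Jung \cite{Ju} as an example with too many compact functions. We turn this defect to use. Every function from $Z$ to $Z$ extends to a continuous map, and two finite observations, at $\ell_1$ and $\ell_2$, guarantee that a continuous map is total on $Z$. Hence a continuous functional can inspect an arbitrary subset of $Z$. We show that finitely many equations force enough of this configuration to occur in every non-trivial reflexive cpo satisfying them.

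\section{Preliminaries}

We collect the notation and the known facts used below. Our references are \cite{Ba} for $\lambda$-calculus and \cite{AJ} for domain theory. We work in ZFC.

\subsection{Cpos and domains}\label{cpos}

A \emph{cpo} is a poset with a least element $\bot$ and with suprema of directed sets. It is \emph{non-trivial} if it has more than one element. Topological terms refer to the Scott topology, and $[X\to Y]$ is the cpo of continuous maps. The sets $\dn x$ are closed, and $\up k$ is open when $k$ is compact. In the latter case the step function $k\searrow d$ has value $d$ on $\up k$ and $\bot$ elsewhere; it is compact if $d$ is. A monotone map is continuous whenever its value at $x$ depends only on which members of a fixed finite family of open sets contain $x$.

A \emph{retraction pair} from $A$ to $D$ consists of continuous maps $e:A\to D$ and $p:D\to A$ with $p\circ e=\id$. If also $e\circ p\sq\id$, then $e$ is an \emph{embedding} and $p$, which is determined by $e$, is its \emph{projection}. Embeddings preserve compactness. In particular, adding dummy arguments to a compact function gives a compact function. A \emph{projector} is a continuous $q:D\to D$ with $q\circ q=q\sq\id$.

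A \emph{Scott domain} is a bounded complete algebraic cpo; we do not require a countable basis. An \emph{algebraic L-domain} is an algebraic cpo in which every $\dn x$ is a complete lattice. Algebraic L-domains are closed under function spaces, countable products, separated sums and inverse limits of sequences of projections \cite{Ju,AJ}.

We need the inverse limit construction \cite{Sc72,SP} in the following form. Let $H(X)$ be either $[X\to X]$ or the separated sum of $[X\to X]$ with finitely many fixed cpos, acting on embeddings as usual. Let $i:D_0\to H(D_0)$ be any embedding. Then the limit $D$ of $D_0,H(D_0),H^2(D_0),\dots$ comes with an embedding $j:D_0\to D$ and an isomorphism $D\cong H(D)$ under which $j=H(j)\circ i$. We identify $D_0$ with $j(D_0)$. When $H(X)=[X\to X]$, call the isomorphism $\App$. Then there is an increasing sequence of projectors $q_n$ with supremum $\id$, such that $q_0(D)=D_0$ and $\App(q_{n+1}x)=q_n\circ\App(x)\circ q_n$.

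\subsection{Lambda calculus and reflexive cpos}

We put $\bI\equiv\lambda x.x$, $\delta\equiv\lambda x.xx$, $\Omega\equiv\delta\delta$ and $\bP^n_i\equiv\lambda x_1\dots x_n.x_i$.

A \emph{reflexive cpo} $\cD=(D,\App,\Abs)$ is a cpo with a retraction pair $(\Abs,\App)$ from $[D\to D]$ to $D$. We write $x\cdot y$ for $\App(x)(y)$. Terms, possibly with constants denoting elements of $D$, are interpreted by
\[
x^\cD_\rho=\rho(x),\qquad (MN)^\cD_\rho=M^\cD_\rho\cdot N^\cD_\rho,\qquad
(\lambda x.M)^\cD_\rho=\Abs(d\mapsto M^\cD_{\rho[x:=d]}).
\]
The \emph{theory} $\Eq(\cD)$ is the set of equations between pure terms which hold for all $\rho$. A finite set of equations is equivalent to one equation between closed terms: abstract the free variables and form tuples $\lambda z.zM_1\dots M_n$. The model is \emph{extensional} if $\Abs\circ\App=\id$. In that case $x\sq y$ as soon as $x\cdot z\sq y\cdot z$ for all $z$.

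For a class $\mathbf C$ of reflexive cpos, $\Con(\mathbf C)$ is the set of equations between closed pure terms which hold in some non-trivial member of $\mathbf C$. We write $\mathbf{CPO}$, $\mathbf{SD}$ and $\mathbf{G}$ for the classes of all reflexive cpos, of reflexive Scott domains and of graph models.

\subsection{Graph models}\label{graph}

Let $G$ be an infinite set and $G^*$ the set of its finite subsets. An injection $\iota:G^*\times G\to G$ determines a \emph{graph model} on $\cP(G)$, with
\begin{align*}
\App_\iota(X)(Y)&=\{\alpha:(\exists a\subseteq Y)\ \iota(a,\alpha)\in X\},\\
\Abs_\iota(f)&=\{\iota(a,\alpha):a\in G^*,\ \alpha\in f(a)\}.
\end{align*}
These formulas define continuous maps also when $\iota$ is partial. If $\alpha$ belongs to the interpretation of $\Omega$ in a graph model, then $\iota(a,\alpha)\in a$ for some $a$ \cite[Lemma~1]{BMS07}.

\subsection{Second-order logic}

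Second-order quantifiers always range over all relations on the universe, and $\Sat$ is the set of satisfiable second-order sentences (see \cite{Va}). Call a first-order structure with a unary relation $U$ and a binary relation $\mem$ \emph{full} if every subset of $U$ has the form $\{u\in U:u\mem z\}$ for some element $z$. The following normal form is standard and goes back to Hintikka \cite{Hi}.

\begin{lemma}\label{normal}
From a second-order sentence $\varphi$ one can compute a universal first-order sentence $\theta_\varphi$, whose vocabulary contains $U,\mem$ and constants $a,b$, such that $\theta_\varphi$ implies $a\neq b$ and:
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then $\theta_\varphi$ has a full model;
\item[(ii)] if $\theta_\varphi$ has a full model of size $\kappa$, then $\varphi$ has a model of size at most $\kappa$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that $\varphi$ is relational and that its second-order variables are relation variables of arities between $1$ and $k$. Add a unary relation $V$ and $j$-ary functions $t_j$ for $1\le j\le k$. Assert that $a\ne b$, that $V\neq\emptyset$, and that each $t_j$ maps $V^j$ injectively into $U$. Assert also the following translation of $\varphi$. Its individual quantifiers are restricted to $V$, each relation variable $X$ becomes an unrestricted individual variable $z_X$, and $X(x_1,\dots,x_j)$ becomes $t_j(x_1,\dots,x_j)\mem z_X$. Let $\theta_\varphi$ be the Skolem form of the conjunction.

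In a full model every relation on $V$ of arity at most $k$ is coded by an element, so $V$ is a model of $\varphi$. Conversely, given a model $V$ of $\varphi$, let $U$ be the disjoint union of the $V^j$. Take as universe the disjoint union of $V$, $U$ and $\cP(U)$, with membership for $\mem$. \qed
\end{proof}

\section{Typed specifications}

In this section we show that a single untyped equation can impose any finite system of typed equations on a retract of the model. We then express first-order axioms by typed equations.

Simple types are built from one ground type $o$, and $o^n\to o$ is the curried type of $n$-ary operations. For a cpo $A$ put $A_o=A$ and $A_{\sigma\to\tau}=[A_\sigma\to A_\tau]$.

\begin{definition}
A \emph{specification} $\cS$ consists of finitely many typed constants and finitely many equations between simply typed $\lambda$-terms with these constants. A \emph{solution over} a cpo $A$ assigns an element of $A_\sigma$ to each constant of type $\sigma$, so that the equations hold for all values of their free variables. It is \emph{non-trivial} if $A$ is.
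\end{definition}

\subsection{From specifications to untyped equations}

We use Scott's reading of types as retractions \cite{Sc76}. Let $\cD$ be a reflexive cpo. A retraction pair $(e,p)=(e_o,p_o)$ from $A$ to $D$ gives retraction pairs from $A_\sigma$ to $D$ at all types:
\[
e_{\sigma\to\tau}(f)=\Abs(e_\tau\circ f\circ p_\sigma),\qquad
p_{\sigma\to\tau}(x)=p_\tau\circ\App(x)\circ e_\sigma .
\]
They satisfy
\begin{equation}\label{app}
e_{\sigma\to\tau}(f)\cdot x=e_\tau(f(p_\sigma x)).
\end{equation}
If $\cD$ is extensional and $e\circ p\sq\id$, then $e_\sigma\circ p_\sigma\sq\id$ for all $\sigma$.

Take an untyped constant $R$, and put $R_o\equiv R$ and $R_{\sigma\to\tau}\equiv\lambda fx.R_\tau(f(R_\sigma x))$. For a typed term $M$, let $M^*$ be the untyped term obtained by replacing each occurrence of a variable or constant $z$ of type $\sigma$ with $R_\sigma z$ and erasing the types. Let $\cS^*$ consist of $R(Rx)=Rx$ and of the equations $M^*=N^*$, for $M=N$ in $\cS$.

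\begin{lemma}\label{translation}
Interpret the constants of $\cS^*$ in $\cD$ so that $\App(R^\cD)=e\circ p$. Then $\cS^*$ holds in $\cD$ if, and only if, the values $p_\sigma(c^\cD)$, for $c:\sigma$ a constant of $\cS$, form a solution of $\cS$ over $A$.
\end{lemma}

\begin{proof}
By induction on $\sigma$ we have $\App(R_\sigma^\cD)=e_\sigma\circ p_\sigma$. Given $\rho$, put $\rho'(x)=p_\sigma(\rho(x))$ for $x:\sigma$. Then $(M^*)^\cD_\rho=e_\tau(M^A_{\rho'})$ for every $M:\tau$, by induction on $M$. Indeed, the case of variables and constants is the preceding identity, the case of application is~(\ref{app}), and the case of abstraction is the definition of $e_{\sigma\to\tau}$. The conclusion follows because the $e_\tau$ are injective and the $p_\sigma$ are surjective. \qed
\end{proof}

To remove the constants we make $\Omega\bI$ denote a prescribed element, which may itself depend on the structure of the model.

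\begin{definition}
A cpo $D$ is \emph{flexible} if, for every continuous map
\[
\Phi:[D\to[D\to D]]\times[[D\to D]\to D]\to D,
\]
there is a reflexive cpo $\cD=(D,\App,\Abs)$ such that $(\Omega\bI)^\cD=\Phi(\App,\Abs)$.
\end{definition}

The next two proofs use an element which behaves as a step function at itself, an idea of Park \cite{Pa} and of Baeten and Boerboom \cite{BB}. The second proof is the forcing argument of \cite{BB,BeSa}, in the form we need.

\begin{lemma}\label{flexible}
Every cpo $A$ is a retract of a flexible cpo $D$. If $A$ is an algebraic L-domain, then $D$ can be chosen to be one.
\end{lemma}

\begin{proof}
Let $H(X)=A+\{s\}+[X\to X]$ and $D_0=A+\{s\}+\{\bot,t\}$. Let $i:D_0\to H(D_0)$ be the identity on the first two summands. On the third, let it be the embedding into $[D_0\to D_0]$ which sends $t$ to the compact function $t\searrow s$. The limit $D\cong H(D)$ has $A$ as a retract. Let $\Abs$ be the inclusion of its third summand. Then $s$ is maximal in $D$ and $t=\Abs(t\searrow s)$.

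For $d\in D$ define $\App_d$ as follows: $\App_d(\Abs f)=f$, the function $\App_d(s)$ is constantly $d$, and $\App_d(x)=\bot$ for all other $x$. This is continuous in $d$ and $x$, and $(D,\App_d,\Abs)$ is reflexive. In this model $y\qs t$ implies $y\cdot y\qs t\cdot t=s$. Hence $\delta\qs t$ and $\Omega\qs s$. By maximality $\Omega=s$, so that $\Omega\bI$ denotes $d$. It remains to take for $d$ a fixed point of the continuous map $d\mapsto\Phi(\App_d,\Abs)$. \qed
\end{proof}

\begin{lemma}\label{forcing}
The cpo $\cP(\nat)$ is flexible, and the required model can always be chosen to be a graph model.
\end{lemma}

\begin{proof}
For a partial injection $\iota$, let $\Psi(\iota)$ be the image under $\Abs_\iota$ of the constant function with value $\Phi(\App_\iota,\Abs_\iota)$. The map $\Psi$ is monotone and preserves unions of increasing sequences. Enumerate $\nat^*\times\nat$ as $(a_n,\alpha_n)_{n\in\nat}$. Starting from the empty map, extend the current finite injection $\iota'$ at stage $n$ in two steps.
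\begin{enumerate}
\item If $\iota'(a_n,\alpha_n)$ is undefined, give it a value outside $a_n$ and outside the range of $\iota'$.
\item If now $\alpha_n\in\Psi(\iota')$, choose $t$ outside the range of $\iota'$ with $\iota'(\{t\},\alpha_n)$ undefined, and put $\iota'(\{t\},\alpha_n)=t$.
\end{enumerate}
The union $\iota$ is a total injection. We show that $\Omega$ denotes $\Psi(\iota)$, which suffices. If $\alpha\in\Omega$, then $\iota(a,\alpha)\in a$ for some $a$. This value was assigned in step~2, so $\alpha\in\Psi(\iota)$. Conversely, let $\alpha\in\Psi(\iota)$. Since $\alpha=\alpha_n$ for infinitely many $n$, there is $t$ with $\iota(\{t\},\alpha)=t$. Then $\alpha\in\{t\}\cdot\{t\}$, hence $t\in\delta$ and $\alpha\in\Omega$. \qed
\end{proof}

\begin{theorem}\label{transfer}
From a specification $\cS$ one can compute an equation $E_\cS$ between closed pure $\lambda$-terms with the following properties.
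\begin{itemize}
\item[(i)] If $E_\cS$ holds in a non-trivial reflexive cpo $\cD$, then $\cS$ has a non-trivial solution over a retract of $D$.
\item[(ii)] If $\cS$ has a non-trivial solution over $A$, then $E_\cS$ holds in a non-trivial reflexive cpo. This can be chosen to be an algebraic L-domain if $A$ is one, and a graph model if $A$ is a retract of $\cP(\nat)$.
\end{itemize}
\end{theorem}

\begin{proof}
Add to $\cS^*$ three constants $C,u,v$ and the equations
\[
C(Ru)=\bI,\qquad C(Rv)x=C(Rv)y .
\]
Let $c_1,\dots,c_n$ list all the constants, including $R,C,u,v$. Replace $c_i$ with $\Omega\bI\bP^n_i$ and combine the resulting equations into one equation $E_\cS$.

(i) The map $\App(R^\cD)$ is idempotent, so its image $A$ is a retract of $D$. Lemma~\ref{translation} gives a solution over $A$. If $A$ were trivial, then $Ru=Rv$ would hold, and the added equations would give $x=y$.

(ii) By Lemma~\ref{flexible} or Lemma~\ref{forcing} there is a retraction pair $(e,p)$ from $A$ to a flexible cpo $D$. Fix $u_0\neq\bot$ in $A$. Given arbitrary continuous maps $\App,\Abs$, define $e_\sigma,p_\sigma$ by the formulas above and assign values to the constants by
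\[
R=\Abs(e\circ p),\quad u=e(u_0),\quad v=e(\bot),\quad C=\Abs(h),\quad c=e_\sigma(c^A).
\]
Here $c:\sigma$ ranges over the constants of $\cS$, and $h(x)$ is $\Abs(\id)$ if $p(x)\ne\bot$ and $\Abs(\bot)$ otherwise. These values depend continuously on $(\App,\Abs)$. So does
\[
\Phi(\App,\Abs)=\Abs(z\mapsto z\cdot c_1\cdots c_n).
\]
In the model supplied by flexibility, $\Omega\bI\bP^n_i$ denotes the value assigned to $c_i$. The two added equations hold by construction, and $\cS^*$ holds by Lemma~\ref{translation}. \qed
\end{proof}

\subsection{Truth values and first-order axioms}\label{truth}

Let $\cS_0$ have constants $\tr,\fa:o$ and $\wedge,\vee:o^2\to o$. Write $[M]$ for $M\wedge\tr$. The equations of $\cS_0$ are the four entries of the truth table of $\vee$ on $\tr,\fa$, together with
\[
\tr\wedge x=x,\qquad \fa\wedge x=\fa,\qquad [[x]]=[x],
\]
and, for a variable $f:o\to o$,
\begin{equation}\label{phoa}
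[f[x]]=[f\,\fa]\vee([x]\wedge[f\,\tr]).
\end{equation}
Equation~(\ref{phoa}) is the Phoa principle of synthetic domain theory \cite{Ta}. Since $f$ ranges over all continuous maps, it leaves room for only two truth values.

\begin{lemma}\label{two}
In a non-trivial solution of $\cS_0$, the elements $\tr$ and $\fa$ are distinct and comparable, and they are the only values of $[x]$.
\end{lemma}

\begin{proof}
If $\tr=\fa$, then $x=\tr\wedge x=\fa$ for all $x$. So they are distinct. The image $\Sigma$ of the idempotent $[\,\cdot\,]$ contains both and has a least element $[\bot]$. Hence it contains two elements $u\sqsubset v$. For a closed set $K$, let $f_K$ be the continuous map with value $u$ on $K$ and $v$ elsewhere.

Let $x\in\Sigma$. The closed sets $K=\dn x$ and $K'=\dn(K\cap\{\tr,\fa\})$ have the same intersection with $\{\tr,\fa\}$. By~(\ref{phoa}) we get $f_{K'}(x)=f_K(x)=u$, so $x\in K'$. Thus $x\sq y\sq x$ for some $y\in\{\tr,\fa\}$. Therefore $\Sigma=\{\tr,\fa\}=\{u,v\}$. \qed
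\end{proof}

The lemma does not say which truth value is the larger one. This will need attention in both applications.

If $A$ has a compact maximal element $m\ne\bot$, then $\cS_0$ has a \emph{standard solution at $m$}. Put $\tr=m$ and $\fa=\bot$. Let $x\wedge y=y$ if $x=m$, let $x\vee y=m$ if $x=m$ or $y=m$, and let all other values of $\wedge,\vee$ be $\bot$. Equation~(\ref{phoa}) holds because $f$ is monotone, and the other equations are immediate.

We say that a term $M:o$ is \emph{true} if $[M]=\tr$. A \emph{condition} is a propositional combination of statements ``$M$ is true'', which we abbreviate to $M$. Consider the clause ``if $M_1,\dots,M_m$ are true, then one of $N_1,\dots,N_n$ is true'', where $m,n\geq0$. By Lemma~\ref{two}, in non-trivial solutions of $\cS_0$ it is equivalent to the equation $P\wedge Q=P$, where
\[
P\equiv\tr\wedge[M_1]\wedge\dots\wedge[M_m],\qquad Q\equiv\fa\vee[N_1]\vee\dots\vee[N_n].
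\]
By passing to conjunctive normal form, we may therefore use conditions as axioms in any specification extending $\cS_0$.

\begin{definition}
Let $\theta$ be a universal first-order sentence whose vocabulary contains a constant, and let $Z(x)$ be a condition on one variable $x:o$. The specification $\cS(\theta,Z)$ extends $\cS_0$ by the constants occurring in $Z$, a constant ${\approx}:o^2\to o$, and a constant of type $o^n\to o$ for each $n$-ary function or relation symbol of $\theta$. Its new axioms are the conditions saying that:
\begin{itemize}
\item[(i)] $Z$ contains the constants of $\theta$ and is closed under its function symbols;
\item[(ii)] on $Z$, the relation $\approx$ is an equivalence compatible with all symbols of $\theta$;
\item[(iii)] the matrix of $\theta$, with $\approx$ in place of equality, holds for all arguments in $Z$.
\end{itemize}
\end{definition}

In a non-trivial solution we also write $Z$ for the set defined by $Z(x)$. The quotient $Z/{\approx}$ is then a model of $\theta$.

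\section{Which equations have a continuous model?}

In this section we add axioms which force $Z/{\approx}$ to be full, and we derive the main theorem.

\begin{definition}\label{sphi}
Let $\varphi$ be a second-order sentence. For $i\in\{1,2\}$ and $c\in\{a,b\}$ take constants
\[
\ell_i:o,\qquad L_i,\ h_{ic}:o\to o,\qquad \code:(o\to o)\to o .
\]
Let $Z(x)$ be the condition ``$L_1x$ and $L_2x$''. Call $f:o\to o$ \emph{total} if $L_1(f\ell_1)$ and $L_2(f\ell_2)$ are true. The specification $\cS_\varphi$ extends $\cS(\theta_\varphi,Z)$ by the following axioms.
\begin{itemize}
\item[(A1)] $L_i\ell_i$ is true, $h_{ic}\,\fa=\ell_i$ and $h_{ic}\,\tr=c$.
\item[(A2)] If $f$ is total, then $Z(\code\,f)$.
\item[(A3)] If $f$ is total, $Z(x)$ and $Ux$, then $x\mem\code\,f$ is equivalent to $fx\approx a$.
\end{itemize}
\end{definition}

\begin{proposition}\label{sound}
In every non-trivial solution of $\cS_\varphi$, the structure $Z/{\approx}$ is a full model of $\theta_\varphi$.
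\end{proposition}

\begin{proof}
Suppose first that $\tr\sqsubset\fa$. By monotonicity, a true term then remains true when its arguments decrease. From $Z(a)$, $a\approx a$ and $b\approx b$ we get $Z(\bot)$, $a\approx\bot$ and $\bot\approx b$. Hence $a\approx b$, which contradicts $\theta_\varphi$.

So $\fa\sqsubset\tr$, by Lemma~\ref{two}. It follows that the sets $O_i=\{x:L_ix\mbox{ is true}\}$ are open. So are $Z=O_1\cap O_2$ and all the $\approx$-classes in $Z$. By (A1) we have $\ell_i\in O_i$ and $\ell_i\sq a,b$.

Let $B$ be any subset of the interpretation of $U$ in $Z/{\approx}$, and let $Y$ be the union of the classes in $B$. Both $Y$ and $Z\setminus Y$ are unions of classes, hence open. Define
\[
\chi(x)=\begin{cases}
a&\text{if }x\in Y,\\
b&\text{if }x\in Z\setminus Y,\\
\ell_i&\text{if }x\in O_i\setminus Z\quad(i=1,2),\\
\bot&\text{if }x\notin O_1\cup O_2.
\end{cases}
\]
This map is monotone because $\ell_i\sq a,b$. It depends only on membership in four open sets, so it is continuous. It is total because $\chi(\ell_i)\qs\ell_i\in O_i$. By (A2) the element $z=\code\,\chi$ lies in $Z$. By (A3), an element $x\in Z$ with $Ux$ satisfies $x\mem z$ exactly when $x\in Y$. Thus the class of $z$ codes $B$. \qed
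\end{proof}

For the converse, let $Z$ be a set with at least two elements. Let $A(Z)$ be $Z$ with three new elements $\bot,\ell_1,\ell_2$, ordered by
\[
\bot\sqsubset\ell_i\sqsubset z\qquad(i=1,2;\ z\in Z).
\]
The elements of $Z$ are maximal, $\ell_1$ and $\ell_2$ are incomparable, and all elements are compact. This is an algebraic L-domain, but not a Scott domain.

\begin{lemma}\label{hat}
Let $k_1,k_2$ be compact elements of a cpo $X$ and let $T=\up k_1\cap\up k_2$. Let $g:T\to Z$ be any map which takes equal values at comparable points. Extend it to $\widehat g:X\to A(Z)$, with value $\ell_i$ on $\up k_i\setminus T$ and $\bot$ elsewhere. Then $\widehat g$ is continuous, and is a compact element of $[X\to A(Z)]$.
\end{lemma}

\begin{proof}
Clearly $\widehat g$ is monotone. A directed set with supremum $x$ contains an element $x'$ which lies above the same $k_i$ as $x$, and then $\widehat g(x')=\widehat g(x)$. So $\widehat g$ is continuous.

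Suppose that $\widehat g$ is below the supremum $f$ of a directed family. Since $\ell_i\sq\widehat g(k_i)$, some member $f'$ of the family satisfies $\ell_i\sq f'(k_i)$ for both $i$. Then $\widehat g\sq f'$ outside $T$. For $x\in T$, the element $f'(x)$ is above $\ell_1$ and $\ell_2$, so it is maximal. The two maximal elements $f'(x)$ and $g(x)$ are below $f(x)$, so they are equal. Thus $\widehat g\sq f'$. \qed
\end{proof}

In particular the identity of $A(Z)$ is compact: take $k_i=\ell_i$ and $g=\id_Z$.

\begin{proposition}\label{complete}
If $\theta_\varphi$ has a full model with universe $Z$, then $\cS_\varphi$ has a solution over $A=A(Z)$ in which all constants have compact values.
\end{proposition}

\begin{proof}
Take the standard solution of $\cS_0$ at $a$, interpret $\ell_i$ by itself, and put
\[
L_i=\ell_i\searrow a,\qquad h_{ic}=(\bot\searrow\ell_i)\sqcup(a\searrow c).
\]
These maps and $\vee$ are finite suprema of compact step functions, and $\wedge$ is $a\searrow\id_A$. So all are compact. The condition $Z(x)$ defines the set $Z$, and (A1) holds.

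The constants of $\theta_\varphi$ keep their values. Regard each relation of the model as a function with values $a$ (true) and $b$ (false), and take equality for $\approx$. Extend each of the functions $g:Z^n\to Z$ to $\widehat g:A^n\to A$ by Lemma~\ref{hat}, with $k_i=(\ell_i,\dots,\ell_i)$. The axioms of $\cS(\theta_\varphi,Z)$ are then satisfied.

Finally, let $X=[A\to A]$ and $k_i=\ell_i\searrow\ell_i$. The set $T$ of Lemma~\ref{hat} is exactly the set of total maps. A total map sends $Z$ into $Z$, so comparable total maps agree on $Z$. By fullness, choose for each $B\subseteq U$ an element $z_B$ which codes it. For $f\in T$ put
\[
g(f)=z_{\{u\in U\,:\,f(u)=a\}} .
\]
Lemma~\ref{hat} applies to $g$, and $\code=\widehat g$ satisfies (A2) and (A3). \qed
\end{proof}

\begin{theorem}\label{main}
The sets $\Con(\mathbf{CPO})$ and $\Sat$ are many-one equivalent. More precisely:
\begin{itemize}
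\item[(i)] From a second-order sentence $\varphi$ one can compute an equation $E_\varphi$ between closed $\lambda$-terms with the following properties. If $\varphi$ is satisfiable, then $E_\varphi$ holds in a non-trivial reflexive algebraic L-domain. If $E_\varphi$ holds in a non-trivial reflexive cpo of size $\kappa$, then $\varphi$ has a model of size at most $\kappa$.
\item[(ii)] From an equation $E$ one can compute a second-order sentence which has a model of size $\kappa$ if, and only if, $E$ holds in a non-trivial reflexive cpo of size~$\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Put $E_\varphi=E_{\cS_\varphi}$. The first assertion follows from Lemma~\ref{normal}(i), Proposition~\ref{complete} and Theorem~\ref{transfer}(ii). The second follows from Theorem~\ref{transfer}(i), Proposition~\ref{sound} and Lemma~\ref{normal}(ii).

(ii) As in the Meyer-Scott description of $\lambda$-models \cite{Me}, we replace $\Abs$ with the unary operation $r=\Abs\circ\App$. The following statements about $(D,\sq,\cdot,r)$ are second-order:
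\begin{itemize}
\item $(D,\sq)$ is a non-trivial cpo, and $\cdot$ and $r$ are continuous;
\item every continuous self-map of $D$ is $y\mapsto x\cdot y$ for some $x$;
\item $r(x)\cdot y=x\cdot y$ for all $x,y$;
\item if $x\cdot y\sq x'\cdot y$ for all $y$, then $r(x)\sq r(x')$.
\end{itemize}
They hold in every non-trivial reflexive cpo. Conversely, suppose that they hold, and put $\Abs(f)=r(x)$ for any $x$ representing $f$. This is well defined and monotone, and $\Abs(f)$ represents $f$ and is fixed by $r$. For a directed family $(f_j)$, the element $\bigsqcup\Abs(f_j)$ represents $\bigsqcup f_j$ and is fixed by $r$. Hence $\Abs$ is continuous, and we have a reflexive cpo.

The graph of the interpretation of each term is first-order definable, by induction on the term: $z$ is the value of $\lambda x.M$ exactly when $r(z)=z$ and $z\cdot x$ is the value of $M$ for every $x$. So $E$ can be added as a first-order axiom. \qed
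\end{proof}

\begin{corollary}\label{ch}
For each of the following statements there is an equation between closed $\lambda$-terms which, provably in ZFC, holds in some non-trivial reflexive cpo if, and only if, the statement is true:
\begin{itemize}
\item[(i)] the continuum hypothesis;
\item[(ii)] the negation of the continuum hypothesis;
\item[(iii)] there exists a strongly inaccessible cardinal.
\end{itemize}
\end{corollary}

\begin{proof}
A second-order sentence characterizes the real field up to isomorphism. Conjoin it with the assertion that every subset is countable or equinumerous with the universe, or with the negation of this assertion. For (iii) use second-order Zermelo-Fraenkel set theory, whose models are, up to isomorphism, the $V_\kappa$ with $\kappa$ strongly inaccessible (see \cite{Va}). \qed
\end{proof}

\begin{corollary}
The set of theories of non-trivial reflexive cpos, regarded as a subset of $\cP(\nat)$, is not definable without parameters in $n$-th order arithmetic, for any $n\geq2$.
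\end{corollary}

\begin{proof}
Otherwise $\Con(\mathbf{CPO})$, and hence $\Sat$, would be definable in $n$-th order arithmetic. The standard model of $n$-th order arithmetic is characterized by a second-order sentence, so its set of true sentences is many-one reducible to $\Sat$. This contradicts Tarski's theorem on the undefinability of truth. \qed
\end{proof}

\section{Extensional models}

The models given by Lemma~\ref{flexible} are not extensional. In this section we obtain the same conclusion for cpos isomorphic to their function space, at the price of replacing non-triviality with the failure of a second equation.

A \emph{tower} is a sequence of types $\sigma_0,\dots,\sigma_m$ such that $\sigma_0=o$ and $\sigma_{n+1}=\sigma_{\nu(n)}\to\sigma_n$, where $0\le\nu(n)\le n$.

\begin{proposition}\label{tower}
Let $A$ be an algebraic L-domain, let $\sigma_0,\dots,\sigma_m$ be a tower, and let $d\ne\bot$ be compact in $A_{\sigma_m}$. Then there are an extensional reflexive algebraic L-domain $\cD$, an embedding $e:A\to D$ and a compact $t\in D$ such that
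\[
\App(t)=t\searrow e_{\sigma_m}(d)\qquad\text{and}\qquad\Omega^\cD=e_{\sigma_m}(d).
\]
\end{proposition}

\begin{proof}
Put $X_n=A$ for the integers $n<0$, $X_n=A_{\sigma_n}$ for $0\le n\le m$, and $X_{m+1}=\{\bot,\top\}$. Let $D_0=\prod_{n\le m+1}X_n$, and let $t\in D_0$ have $\top$ in the last coordinate and $\bot$ elsewhere. Define $i:D_0\to[D_0\to D_0]$ by
\[
(i(x)(y))_n=\begin{cases}
x_{n+1}&\text{if }n<0,\\
x_{n+1}(y_{\nu(n)})&\text{if }0\le n<m,\\
d&\text{if }n=m\text{ and }x_{m+1}=y_{m+1}=\top,\\
\bot&\text{otherwise.}
\end{cases}
\]
For each $n\le m$, the $n$-th coordinate is given by an embedding of $X_{n+1}$ into $[D_0\to X_n]$. For $n<0$ its projection is evaluation at $\bot$. For $0\le n<m$ it is restriction to the factor $X_{\nu(n)}$. For $n=m$ it sends $f$ to $\top$ exactly when $d\sq f(t)$. Since $[D_0\to D_0]\cong\prod_n[D_0\to X_n]$, the map $i$ is an embedding. Let $\cD$ be the inverse limit built from $i$, with projectors $q_n$ as in Section~\ref{cpos}. For $x\in D_0$ and $y\in D$ we have $x\cdot y=i(x)(q_0y)$.

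Let $e_n:X_n\to D$ be the embedding of the $n$-th factor and $p_n$ its projection. Then $\App(t)=t\searrow e_m(d)$, and $\App(e_{n+1}f)=e_n\circ f\circ p_{\nu(n)}$ for $0\le n<m$. Take $(e,p)=(e_0,p_0)$. Since an embedding determines its projection, induction gives $(e_n,p_n)=(e_{\sigma_n},p_{\sigma_n})$ for $0\le n\le m$.

It remains to compute $\Omega$. If $y\qs t$, then $y\cdot y\qs e_m(d)$. So $t\sq\delta$. Put $\delta_n=q_n\delta$. We have
\[
\delta_{n+1}\cdot\delta_{n+1}=q_n(\delta\cdot\delta_n)\sq\delta_n\cdot\delta_n ,
\]
and therefore $\Omega=\bigsqcup_n\delta_n\cdot\delta_n=\delta_0\cdot\delta_0$. Now $\delta_0\cdot y\sq y\cdot y$ for all $y\in D_0$. Fix $n<m$ and let $y$ range over the elements with $y_{n+1}=\bot$. The $n$-th coordinate of $y\cdot y$ is then $\bot$, and so is that of $\delta_0\cdot y$. If $n\ge0$, the coordinate $y_{\nu(n)}$ is still arbitrary, because $\nu(n)\le n$. In either case we conclude that $(\delta_0)_{n+1}=\bot$. Hence $\delta_0=t$ and $\Omega=t\cdot t=e_m(d)$. \qed
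\end{proof}

\begin{theorem}\label{ext}
From a second-order sentence $\varphi$ one can compute two equations $E'_\varphi$ and $F_\varphi$ between closed $\lambda$-terms such that:
\begin{itemize}
\item[(i)] if $\varphi$ is satisfiable, then some extensional reflexive algebraic L-domain satisfies $E'_\varphi$ but not $F_\varphi$;
\item[(ii)] if a reflexive cpo of size $\kappa$ satisfies $E'_\varphi$ but not $F_\varphi$, then $\varphi$ has a model of size at most $\kappa$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $c_1$ be the identity of type $o\to o$, and let $c_2,\dots,c_n$ be the constants of $\cS_\varphi$. Choose $k\ge n$ exceeding all their arities. Define closed terms
\[
N_i\equiv\begin{cases}
\lambda f.\,\Omega\bP^k_i\,f\,\bI\dots\bI&\text{if }c_i\text{ is }\code,\\
\lambda x_1\dots x_r.\,\Omega\bP^k_i\,\bI\,x_1\dots x_r\,\bI\dots\bI&\text{if }c_i:o^r\to o,
\end{cases}
\]
where $\Omega\bP^k_i$ always receives $k+1$ arguments. Obtain $E'_\varphi$ from $\cS_\varphi^*$ by replacing $R$ with $N_1$ and $c_i$ with $N_i$ for $i\ge2$. Let $F_\varphi$ be $\lambda xy.N_1x=\lambda xy.N_1y$. The failure of $F_\varphi$ says that the image of $R$ is non-trivial. So (ii) follows from Lemma~\ref{translation}, Proposition~\ref{sound} and Lemma~\ref{normal}.

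For (i), take the solution over $A=A(Z)$ given by Proposition~\ref{complete}. Put $\tau=(o\to o)\to o^k\to o$. Define $c_i^+\in A_\tau$ by letting $c_i^+fx_1\dots x_k$ be $c_if$ if $c_i$ is $\code$, and $c_ix_1\dots x_r$ otherwise. Let $\pi_i\in A_{o^k\to o}$ be the $i$-th coordinate map. All these elements are compact, since they arise from compact ones by adding dummy arguments. No two of the $\pi_i$ have an upper bound, since $a$ and $b$ have none. Hence
\[
d=\bigsqcup_{i\le n}(\pi_i\searrow c_i^+)
\]
exists, is compact and different from $\bot$, and satisfies $d(\pi_i)=c_i^+$. Apply Proposition~\ref{tower} to $d$ and the tower
\[
o,\quad o\to o,\quad\dots,\quad o^k\to o,\quad\tau,\quad(o^k\to o)\to\tau .
\]
In the resulting model $p_{o^k\to o}(\bP^k_i)=\pi_i$. By~(\ref{app}), the term $\Omega\bP^k_i$ denotes $e_\tau(c_i^+)$, and $N_i$ denotes $e_\sigma(c_i)$, where $\sigma$ is the type of $c_i$. In particular $\App(N_1^\cD)=e\circ p$. So $E'_\varphi$ holds by Lemma~\ref{translation}, and $F_\varphi$ fails. \qed
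\end{proof}

\section{Graph models and Scott domains}

In this section we determine the complexity of $\Con(\mathbf G)$ and $\Con(\mathbf{SD})$. The upper bound comes from a L\"owenheim-Skolem theorem. For graph models this is proved in \cite{BMS07}. We include a proof for Scott domains, a case close to the extension announced in \cite{BMS09}.

Let $\cD$ be a reflexive Scott domain. For a continuous $q:D\to D$ put
\[
x^q_\rho=q(\rho(x)),\quad (MN)^q_\rho=q(M^q_\rho\cdot N^q_\rho),\quad
(\lambda x.M)^q_\rho=q(\Abs(y\mapsto M^q_{\rho[x:=y]})).
\]
This is continuous in $q$, and $M^{\id}=M^\cD$. Call a projector \emph{finite} if its image is finite. In a Scott domain the finite projectors form a directed set with supremum $\id$. Their values are compact. For a finite projector $q$, the maps $q\circ f\circ q$ are compact and finite in number.

\begin{proposition}\label{ls}
Every reflexive Scott domain has the same theory as a countably based one.
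\end{proposition}

\begin{proof}
Enumerate the closed terms. Choose finite projectors $q_0\sq q_1\sq\cdots$ so that the following hold for all $M,N$ among the first $n$ closed terms:
\begin{itemize}
\item[(a)] if $M^\cD\not\sq N^\cD$, then $q_{n+1}(M^\cD)\not\sq N^\cD$;
\item[(b)] $q_n(M^\cD)\sq M^{q_{n+1}}$;
\item[(c)] $f\sq\App(q_{n+1}(\Abs f))$ whenever $f=q_n\circ f\circ q_n$.
\end{itemize}
At each stage there are finitely many requirements. By continuity and compactness, each is met by all sufficiently large finite projectors.

Let $q=\bigsqcup q_n$. Its image $D'$ is a Scott domain with countable basis $\bigcup q_n(D)$. Put $\App'(x)(y)=q(x\cdot y)$ and $\Abs'(g)=q(\Abs(g\circ q))$. Clearly $\App'(\Abs'g)\sq g$. Applying (c) to $q_n\circ g\circ q_n\sq g\circ q$ and taking suprema gives the reverse inequality. So $D'$ is reflexive. A closed term $M$ denotes $M^q$ in it. We have $M^q\sq q(M^\cD)$, and (b) gives equality. By (a), two closed terms are equal in $D'$ exactly when they are equal in $\cD$. \qed
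\end{proof}

For the lower bound we use continuity to exclude non-standard numbers. Let $\mathrm{PA}^-$ be the finite theory of the non-negative parts of discretely ordered rings. Each of its models is linearly ordered by $<$ and has $\nat$ as an initial segment \cite{Ka}.

\begin{definition}
Let $\theta$ be a universal sentence which implies $\mathrm{PA}^-$. For each $v\in\{\tr,\fa\}$ take constants $\df_v:o\to o$ and $\all_v:o\to(o\to o)\to o$. Let $Z(x)$ be the condition ``$[\df_\tr\,x]=\tr$ and $[\df_\fa\,x]=\fa$''. The specification $\cS^\omega_\theta$ extends $\cS(\theta,Z)$ by the following axioms, for both values of $v$.
\begin{itemize}
\item[(B1)] If $Z(x)$, then $[\all_v\,x\,(\lambda y.[\df_v\,y])]=v$.
\item[(B2)] If $Z(x)$, $Z(y)$, $y<x$ and $[\all_v\,x\,f]=v$, then $[fy]=v$.
\end{itemize}
\end{definition}

\begin{lemma}\label{omega}
\begin{itemize}
\item[(i)] In every non-trivial solution of $\cS^\omega_\theta$, the arithmetic of $Z/{\approx}$ is standard.
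\item[(ii)] Every expansion of $\nat$ satisfying $\theta$ arises as $Z/{\approx}$ from a solution over a retract of $\cP(\nat)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $v$ be the larger truth value and $v'$ the smaller one. The set $O=\{y:[\df_v\,y]=v\}$ is open, and $Z$ is the intersection of $O$ with a closed set. So $O\setminus Z$ is open. Each $z\in Z$ has an open neighbourhood $O_z$ whose intersection with $Z$ is the class of $z$. Indeed, if $v=\tr$, take the set where $y\approx z$ is true. If $v=\fa$, take the set where $y<z$ and $z<y$ are both false.

For finite $J\subseteq Z$, let $f_J$ have value $v$ on $(O\setminus Z)\cup\bigcup_{z\in J}O_z$ and $v'$ elsewhere. These maps form a directed family whose supremum is above $\lambda y.[\df_v\,y]$. Let $x\in Z$. By (B1) and continuity, $[\all_v\,x\,f_J]=v$ for some $J$. By (B2), every $y\in Z$ with $y<x$ is equivalent to a member of $J$. Thus every element of $Z/{\approx}$ has finitely many predecessors.

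(ii) Let $A$ be the flat lattice $\nat\cup\{\bot,\top\}$. It is a retract of $\cP(\nat)$: send $\bot,n,\top$ to $\emptyset,\{n\},\nat$, and send back to $\top$ every set with at least two elements. Take the standard solution of $\cS_0$ at $\top$. Regard relations as functions into $\{\bot,\top\}$, with equality for $\approx$. Extend each function from $\nat^n$ to $A^n$ by giving it the value $\bot$ if some argument is $\bot$, and otherwise the value $\top$ if some argument is $\top$.

For $x\in\{\bot,\top\}$ put $\df_v\,x=\all_v\,x\,f=x$. For $n\in\nat$ put $\df_v\,n=v$. Let $\all_v\,n\,f$ be $v$ if $[fm]=v$ for all $m<n$, and the other truth value if not. All these maps are continuous, $Z(x)$ defines $\nat$, and the axioms hold. \qed
\end{proof}

\begin{theorem}\label{sigma}
Every set $X$ with $\Con(\mathbf G)\subseteq X\subseteq\Con(\mathbf{CPO})$ is $\Sigma^1_1$-hard. The sets $\Con(\mathbf G)$ and $\Con(\mathbf{SD})$ are $\Sigma^1_1$-complete.
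\end{theorem}

\begin{proof}
Given a sentence $\exists Y\psi(Y)$ with $\psi$ arithmetical, let $\theta$ be the Skolem form of $\mathrm{PA}^-\wedge\psi(Y)$. Consider the equation attached to $\cS^\omega_\theta$ by Theorem~\ref{transfer}. By Lemma~\ref{omega}, it has a graph model if the sentence is true, and it has no non-trivial model in $\mathbf{CPO}$ if the sentence is false. This proves hardness.

For the upper bounds it suffices to consider countably based models, by Proposition~\ref{ls} and the L\"owenheim-Skolem theorem of \cite{BMS07}. A graph model on $\nat$ is coded by $\iota$. A countably based reflexive Scott domain is coded by the order on its compact elements and by the relations $k''\sq k\cdot k'$ and $k\sq\Abs(f)$, for compact $k,k',k'',f$. Being such a code is an arithmetical property, since $\App(\Abs f)=f$ need only be checked for compact $f$. For compact $k$ and $\rho$, the relation $k\sq M^\cD_\rho$ is witnessed by a finite derivation which follows the structure of $M$. Hence satisfaction of an equation is arithmetical in the code, uniformly in the equation, and the existence of a non-trivial model is $\Sigma^1_1$. \qed
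\end{proof}

\begin{corollary}
Some equation holds in a graph model but in no non-trivial weakly effective model in the sense of \cite{BMS07}.
\end{corollary}

\begin{proof}
A weakly effective model is an effectively given reflexive Scott domain with r.e.\ maps $\App$ and $\Abs$, so it has an r.e.\ code. The set $X$ of equations having a non-trivial model with an r.e.\ code is arithmetical. By Theorem~\ref{sigma} it cannot contain $\Con(\mathbf G)$. \qed
\end{proof}

\begin{corollary}\label{compact}
There is a set of equations which holds in no non-trivial reflexive cpo, although each of its finite subsets holds in a graph model.
\end{corollary}

\begin{proof}
Let $\theta$ be the Skolem form of $\mathrm{PA}^-$, with an extra constant $w$ in its vocabulary. Add to $\cS^\omega_\theta$ the conditions $0<w,\dots,n<w$, and let $E_n$ be the equation given by Theorem~\ref{transfer}. The same closed terms replace the constants for all $n$, so $E_{n+1}$ implies $E_n$. Each $E_n$ has a graph model by Lemma~\ref{omega}(ii). A non-trivial model of all the $E_n$ would give a solution in which $w$ is non-standard, contrary to Lemma~\ref{omega}(i). \qed
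\end{proof}

\begin{remark}
It is stated in \cite{BCS} that the i-models, a class of reflexive Scott domains containing the graph models, have the following ultraproduct property: every ultraproduct of i-models embeds into an i-model with the same theory. Corollary~\ref{compact} shows that the property cannot hold in this form. A non-principal ultraproduct of graph models of $E_0,E_1,\dots$ is non-trivial and satisfies every $E_n$.
\end{remark}

\section{The failure of the L\"owenheim-Skolem theorem}

In this section we show that Proposition~\ref{ls} does not extend to reflexive cpos. We first measure the size of the models which are needed. We then show that Scott domains do not even suffice to refute every equation which fails in a reflexive cpo.

For $\varphi\in\Sat$, let $\mu(\varphi)$ be the least size of a model of $\varphi$. For $E\in\Con(\mathbf{CPO})$, let $\mu(E)$ be the least size of a non-trivial reflexive cpo satisfying $E$. The \emph{L\"owenheim numbers} of second-order logic and of the continuous semantics are $\sup_\varphi\mu(\varphi)$ and $\sup_E\mu(E)$, respectively.

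\begin{theorem}
\begin{itemize}
\item[(i)] The two L\"owenheim numbers are equal.
\item[(ii)] For every $\varphi\in\Sat$ there is an extensional reflexive algebraic L-domain whose theory is not that of any reflexive cpo of size less than $\mu(\varphi)$.
\item[(iii)] $\Con(\mathbf{SD})\ne\Con(\mathbf{CPO})$.
\end{itemize}
\end{theorem}

\begin{proof}
The two parts of Theorem~\ref{main} give the two inequalities in (i). For (ii), take the model of Theorem~\ref{ext}(i). Any model with the same theory satisfies $E'_\varphi$ but not $F_\varphi$, so Theorem~\ref{ext}(ii) applies to it. For (iii), take $\varphi$ with $\mu(\varphi)>2^{\aleph_0}$, for instance a sentence characterizing third-order arithmetic. A countably based domain has size at most $2^{\aleph_0}$. So $E_\varphi\notin\Con(\mathbf{SD})$, by Proposition~\ref{ls}. \qed
\end{proof}

Let $\underline n\equiv\lambda gx.g^nx$ be the Church numerals, and put
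\[
\bS\equiv\lambda kgx.g(kgx),\qquad W\equiv\lambda wfk.ww(kf)(\bS k),\qquad
M_r\equiv\lambda f.WW(\underline r\,f)\underline 1 .
\]
The first half of the next proof is in the spirit of Selinger's finite reduction models \cite{Se}. The incompleteness of extensional Scott domains for $\lambda\beta\eta$ is due to Carraro and Salibra \cite{CS09}. The point here is that a counter-model exists inside the continuous semantics.

\begin{theorem}
The equation $M_1=M_2$ holds in every reflexive Scott domain, and fails in an extensional reflexive algebraic L-domain.
\end{theorem}

\begin{proof}
For every $n$, the term $M_r$ $\beta$-reduces to
\[
M_{r,n}\equiv\lambda f.WW(\lambda x.f^{\,r\cdot n!}x)\,\underline{n+1}.
\]
Let $\cD$ be a reflexive Scott domain and $q$ a finite projector. Since $q\circ q=q\sq\id$, we have
\[
((\lambda x.P)Q)^q_\rho\sq P^q_{\rho[x:=Q^q_\rho]}=(P[x:=Q])^q_\rho .
\]
So the $q$-interpretation increases along $\beta$-reduction. If $n\ge|q(D)|$, then every self-map $h$ of $q(D)$ satisfies $h^{n!}=h^{2\cdot n!}$. Hence
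\[
M_1^q\sq M_{1,n}^q=M_{2,n}^q\sq M_2^\cD .
\]
Taking the supremum over $q$ gives $M_1^\cD\sq M_2^\cD$. The reverse inequality is symmetric.

For the counter-model, let $A=A(\nat)$ and consider the tower
\[
\sigma_0=o,\quad\sigma_1=o\to o,\quad\sigma_2=\sigma_1\to\sigma_1,\quad
\sigma_3=\sigma_2\to\sigma_2,\quad\sigma_4=\sigma_1\to\sigma_3 .
\]
On $X=A_{\sigma_1}\times A_{\sigma_2}$ define the monotone map
\[
\gamma(f,k)=(k(f),\ h\mapsto h\circ k(h)).
\]
Put $m_i=\ell_i\searrow\ell_i$ and $k_i=(m_i,\,m_i\searrow m_i)$. Then $k_i$ is compact and $\gamma(k_i)\qs k_i$. So $\gamma$ preserves $\up k_1$, $\up k_2$ and their intersection $T$.

For $\xi\in T$, let $v_n(\xi)$ be the value at $0$ of the first component of $\gamma^n(\xi)$. It is above $\ell_1$ and $\ell_2$, so it is a natural number, and it is the same at comparable points of $T$. Put $g(\xi)=1$ if $v_n(\xi)$ is a factorial for all large $n$, and $g(\xi)=2$ otherwise. Lemma~\ref{hat} applies to $g$. Since $g\circ\gamma=g$ on $T$, we have $\widehat g\sq\widehat g\circ\gamma$. Define a compact $d\in A_{\sigma_4}$ by $d(f)(k)(h)(x)=\widehat g(f,k)$. Take $\cD$ and $t$ from Proposition~\ref{tower}. Write $e_n,p_n$ for $e_{\sigma_n},p_{\sigma_n}$, and put $d'=e_4(d)$.

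For $x,z\in D$, the definition of $p_2$ and~(\ref{app}) give
\[
p_1(z\cdot x)\qs(p_2z)(p_1x),\qquad p_2(\bS\cdot z)(h)=h\circ(p_2z)(h).
\]
Thus $(p_1(z\cdot x),p_2(\bS\cdot z))\qs\gamma(p_1x,p_2z)$. For $y\qs t$ we have $y\cdot y\qs d'$. Using (\ref{app}) and $\widehat g\sq\widehat g\circ\gamma$, we obtain
\[
W\cdot y\cdot x\cdot z\ \qs\ d'\cdot(z\cdot x)\cdot(\bS\cdot z)\ \qs\ d'\cdot x\cdot z .
\]
By extensionality $W\cdot y\qs d'$ for all $y\qs t$. Hence $W\qs t$ and $W\cdot W\qs d'$.

Let $s\in A_{\sigma_1}$ be the successor function on $\nat$, extended by fixing $\bot,\ell_1,\ell_2$. Then $\underline r\cdot e_1(s)=e_1(s^r)$ and $p_2(\underline1)=\id$, so
\[
p_2(M_r^\cD\cdot e_1(s))\qs d(s^r)(\id).
\]
We have $(s^r,\id)\in T$ and $v_n(s^r,\id)=r\cdot n!$. Since $2\cdot n!$ is not a factorial for $n\ge2$, the right-hand side is the constant function with value $r$, for $r=1,2$. These two functions have no upper bound. Therefore $M_1^\cD\ne M_2^\cD$. \qed
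\end{proof}

We do not know whether the second equation can be dispensed with in Theorem~\ref{ext}, nor whether the L\"owenheim-Skolem theorem holds for arbitrary reflexive complete lattices.

\begin{thebibliography}{99}

\bibitem{AJ} S.~Abramsky, A.~Jung. Domain theory. In \emph{Handbook of Logic in Computer Science}, vol.~3. Clarendon Press, 1994.

\bibitem{BB} J.~Baeten, B.~Boerboom. $\Omega$ can be anything it shouldn't be. \emph{Indag. Math.} 41, 1979.

\bibitem{Ba} H.~P. Barendregt. \emph{The Lambda Calculus: Its Syntax and Semantics}. North-Holland, 1984.

\bibitem{BG} O.~Bastonero, X.~Gouy. Strong stability and the incompleteness of stable models for $\lambda$-calculus. \emph{Ann. Pure Appl. Logic} 100, 1999.

\bibitem{Be} C.~Berline. From computation to foundations via functions and application: the $\lambda$-calculus and its webbed models. \emph{Theoret. Comput. Sci.} 249, 2000.

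\bibitem{BMS07} C.~Berline, G.~Manzonetto, A.~Salibra. Lambda theories of effective lambda models. In \emph{CSL 2007}, LNCS 4646. arXiv:math/0701684.

\bibitem{BMS09} C.~Berline, G.~Manzonetto, A.~Salibra. Effective $\lambda$-models versus recursively enumerable $\lambda$-theories. \emph{Math. Structures Comput. Sci.} 19, 2009. arXiv:0806.2264.

\bibitem{BeSa} C.~Berline, A.~Salibra. Easiness in graph models. \emph{Theoret. Comput. Sci.} 354, 2006.

\bibitem{BCS} A.~Bucciarelli, A.~Carraro, A.~Salibra. Minimal lambda-theories by ultraproducts. In \emph{LSFA 2012}, EPTCS. arXiv:1303.7329.

\bibitem{CS09} A.~Carraro, A.~Salibra. Reflexive Scott domains are not complete for the extensional lambda calculus. In \emph{LICS 2009}.

\bibitem{CS13} A.~Carraro, A.~Salibra. Ordered models of the lambda calculus. \emph{Log. Methods Comput. Sci.} 9(4:21), 2013.

\bibitem{Hi} J.~Hintikka. Reductions in the theory of types. \emph{Acta Philos. Fennica} 8, 1955.

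\bibitem{HP} F.~Honsell, G.~Plotkin. On the completeness of order-theoretic models of the $\lambda$-calculus. \emph{Inform. and Comput.} 207, 2009.

\bibitem{HR} F.~Honsell, S.~Ronchi Della Rocca. An approximation theorem for topological lambda models and the topological incompleteness of lambda calculus. \emph{J. Comput. System Sci.} 45, 1992.

\bibitem{Ju} A.~Jung. \emph{Cartesian Closed Categories of Domains}. CWI Tract 66, 1989.

\bibitem{Ka} R.~Kaye. \emph{Models of Peano Arithmetic}. Oxford University Press, 1991.

\bibitem{Ke} R.~Kerth. Isomorphism and equational equivalence of continuous $\lambda$-models. \emph{Studia Logica} 61, 1998.

\bibitem{Me} A.~R. Meyer. What is a model of the lambda calculus? \emph{Inform. and Control} 52, 1982.

\bibitem{Pa} D.~Park. The Y-combinator in Scott's lambda-calculus models. Theory of Computation Report 13, University of Warwick, 1976.

\bibitem{Sa} A.~Salibra. Topological incompleteness and order incompleteness of the lambda calculus. \emph{ACM Trans. Comput. Log.} 4, 2003.

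\bibitem{Sc72} D.~S. Scott. Continuous lattices. In \emph{Toposes, Algebraic Geometry and Logic}, LNM 274. Springer, 1972.

\bibitem{Sc76} D.~S. Scott. Data types as lattices. \emph{SIAM J. Comput.} 5, 1976.

\bibitem{Se} P.~Selinger. Order-incompleteness and finite lambda reduction models. \emph{Theoret. Comput. Sci.} 309, 2003.

\bibitem{Sm} M.~B. Smyth. The largest cartesian closed category of domains. \emph{Theoret. Comput. Sci.} 27, 1983.

\bibitem{SP} M.~B. Smyth, G.~D. Plotkin. The category-theoretic solution of recursive domain equations. \emph{SIAM J. Comput.} 11, 1982.

\bibitem{Ta} P.~Taylor. The fixed point property in synthetic domain theory. In \emph{LICS 1991}.

\bibitem{Va} J.~V\"a\"an\"anen. Second-order logic and foundations of mathematics. \emph{Bull. Symbolic Logic} 7, 2001.

\end{thebibliography}
\end{document}
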